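\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\A}{\mathbb{A}}\newcommand{\OO}{\mathbb{O}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGSp}{\mathrm{PGSp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\bs}{\backslash}\newcommand{\ep}{\varepsilon}

\begin{document}
\title{On the norms of exceptional theta lifts to $\Spin_8$}
\author{Claude}
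\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal representation of $E_7$ lifts Hilbert modular forms over a totally real cubic algebra to a definite form of $\Spin_8$. We prove an inner product formula of Rallis type for this lifting, in terms of the triple product L-function at $s=3/2$. We also determine exactly when the lift is nonzero, and obtain non-tempered automorphic representations of triality groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a totally real cubic \'etale $\Q$-algebra, and put
\[
G'=\{h\in\mathrm{Res}_{E/\Q}\GL_2\mid\det h\in\mathbb G_m\}/\mathbb G_m .
\]
Let $G$ be the form of $\Spin_8$ attached to $E$ such that $G(\R)$ is compact. It is a triality form when $E$ is a field. The groups $G$ and $G'$ form a dual pair in the adjoint group of type $E_{7,3}$. The minimal representation $\Pi=\otimes_v\Pi_v$ of this group has an automorphic realization $\varphi\mapsto\theta_\varphi$, generated by Kim's modular form of weight $4$ \cite{Kim}. For an irreducible cuspidal representation $\pi$ of $G'(\A)$ and $f\in\pi$, define
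\[
\Theta(\varphi,f)(g)=\int_{G'(\Q)\bs G'(\A)}\theta_\varphi(gh)\overline{f(h)}\,dh\qquad(g\in G(\A)).
\]
Denote the span of these functions by $\Theta(\pi)$.

The root system $D_4$ contains four mutually orthogonal roots, three of which are permuted by triality. They give an L-homomorphism
\[
\xi:{}^LG'\times\SL_2(\C)\to{}^LG,
\]
and $\Theta(\pi)$ is expected to realize the non-tempered Arthur parameter obtained from $\pi$ through $\xi$. The dual pair appears in work of Weissman \cite{We} and of Gan and Savin \cite{GS2}. Pollack \cite{Po} proved a Siegel--Weil formula for the lift, in the other direction, of the constant function on $G$. Wang \cite{Wa} has recently studied the local correspondence for principal series of the split pair, and proposed relating the $G_2$-periods of the global lifts to L-values.

To construct anything in this way, one has to know that $\Theta(\pi)\neq0$. For classical dual pairs this is decided by the Rallis inner product formula \cite{Ra}, whose proof uses a doubled dual pair. No doubled pair is available here. As far as we know, neither an inner product formula nor a nonvanishing criterion has been published for this lifting. We prove both.

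Call $k=(k_1,k_2,k_3)$ \emph{admissible} if the numbers
\[
n_i=(k_j+k_l-k_i-4)/2,\qquad\{i,j,l\}=\{1,2,3\},
\]
are nonnegative integers. Let $D_k$ be the representation of $G'(\R)$ induced from the holomorphic discrete series of weight $k$ of its identity component $\SL_2(\R)^3/\{\pm1\}$.

\begin{thm}\label{thm:intro}
We have $\Theta(\pi)\neq0$ if and only if $\pi_\infty\simeq D_k$ for an admissible $k$. In this case, for nonzero pure tensors $\varphi\in\Pi$, $f\in\pi$ and any large finite set $S$ of places,
\begin{equation}\label{eq:main}
\frac{(\Theta(\varphi,f),\Theta(\varphi,f))}{(\varphi,\varphi)(f,f)}
=\frac{\zeta^S(18)\,L^S(3/2,\pi)}{\zeta_E^S(2)\zeta_E^S(4)\zeta^S(6)^2\zeta^S(9)}
\prod_{v\in S}\int_{G'(\Q_v)}\Phi_v(h)\overline{\Psi_v(h)}\,dh .
\end{equation}
Here $L(s,\pi)$ is the triple product L-function of degree $8$, with center $1/2$, and $\Phi_v$, $\Psi_v$ are the normalized matrix coefficients of $\varphi_v$, $f_v$.
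\end{thm}

We also compute the Hecke eigenvalues of the lifts, which gives the following existence theorem. When $E$ is a field, it lies outside the endoscopic classification for classical groups.

\begin{cor}\label{cor:exist}
Let $\tau$ be a cuspidal representation of $\GL_2(\A_E)$ of admissible weight whose central character is trivial on $\A^\times$. Let $c_p$ be the image of its Satake parameter in ${}^LG'$. Then $G(\A)$ has an automorphic representation with Satake parameter $\xi(c_p,\diag(p^{1/2},p^{-1/2}))$ for almost all $p$.
\end{cor}

To prove (\ref{eq:main}), we lift $\Theta(\varphi,f)$ back to $G'$ and compute the Fourier coefficients of the result. They are integrals of $G_2$-periods of $\Theta(\varphi,f)$, and a Siegel--Weil formula for $G_2\times\PGSp_6$ turns these periods into Garrett's zeta integrals. The same computation made locally evaluates the integrals of matrix coefficients. The transfer of periods along a theta correspondence is a known technique: see \cite{Sak,GW} for classical pairs, and \cite{GG,Ge} for exceptional ones. Nonvanishing through a period was proved by Shan \cite{Sh} for the level one lift from $\mathrm{PGL}_2$ to $F_4$. We do not treat isotropic forms of $\Spin_8$, nor the irreducibility of $\Theta(\pi)$.

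The groups and the minimal representation are described in \S\ref{sec:pair}, and the full result is stated in \S\ref{sec:main}. The local arguments occupy \S\ref{sec:local} and the global ones \S\ref{sec:proof}. In \S\ref{sec:level} we apply the formula to $G_2$-periods and make all constants explicit in level one.

\section*{Notations}

We write $[Y]=Y(\Q)\bs Y(\A)$ and $Y_v=Y(\Q_v)$. Adelic groups carry Tamagawa measures, factored by means of rational gauge forms. Inner products are linear in the first variable, and automorphic forms are $K$-finite. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(t)=e^{2\pi it}$.

Let $T'$ be the diagonal torus of $G'$, and let $N'=\{n(b)\mid b\in E\}$ be its upper triangular unipotent subgroup. Put $\psi_a(n(b))=\psi(\Tr ab)$. We give $E_v$ the self-dual measure. The $\psi_1$-Whittaker function of an automorphic form $f$ is denoted by $W_f$. For $h\in G'_v$ put
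\[
\delta(h)=\prod_{w\mid v}|\det h|_w\,\|h\|_w^{-2},
\]
where $w$ runs over the places of $E$ and $\|h\|_w$ is the largest absolute value of an entry. The function $\delta^{1+\ep}$ is integrable on $G'_v$ for every $\ep>0$.

\section{The dual pair and the minimal representation}\label{sec:pair}

Let $\OO$ be the definite octonion algebra over $\Q$, with norm $\mathrm N$, and put $H=\mathrm{Aut}(\OO)$. Let $J$ be the space of $3\times3$ Hermitian matrices over $\OO$, with trace form $(x,y)$. Its $H$-fixed subspace is $B=\mathrm{Sym}_3(\Q)$. A maximal order of $\OO$ gives the integral structures. Write $x_{ii}$ for the diagonal entries of $x\in J$, and $x_i$ for its $(j,l)$-entry, where $(i,j,l)$ is cyclic. The variety $\Omega$ of rank one elements consists of the $x\neq0$ such that
\begin{equation}\label{eq:rank1}
\mathrm N(x_i)=x_{jj}x_{ll},\qquad x_jx_l=x_{ii}\bar x_i\qquad(i=1,2,3).
\end{equation}

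The adjoint group $\mathcal G$ of type $E_{7,3}$ has a parabolic subgroup $MN$ with $N=J$, where $M$ is the group of similitudes of the determinant of $J$. Let $\lambda$ be the similitude character, and define a right action of $M$ on $\Omega$ by $(xm,b)=(x,mb)$. The centralizer of $H$ in $\mathcal G$ is $\PGSp_6$. Its intersection with $MN$ is the Siegel parabolic subgroup, with unipotent radical $B$.

Fix a $\Q$-basis $e_1=1,e_2,e_3$ of $E$, with dual basis $e_i^*$. The symplectic basis $(e_i,0),(0,e_i^*)$ of $E^2$ gives an embedding $G'\subset\PGSp_6$, which sends $n(b)$ to $\iota(b)=(\Tr be_ie_j)_{i,j}\in B$. The transpose of $\iota$ is
\[
\pr:J\to E,\qquad\pr(x)=\sum_{i,j}\mathrm{Re}(x_{ij})e_ie_j .
\]
The group $G$ is the pointwise stabilizer of $\iota(E)$ in $M$. It contains $H$ and commutes with $G'$. Put
\[
X=\{x\in\Omega\mid\pr(x)=1\},\qquad x_0=\diag(1,0,0)\in X(\Q).
\]

Over $\R$ or $\bar\Q$ we may replace the $e_i$ by the primitive idempotents. We call the resulting coordinates \emph{split}. In split coordinates $\pr(x)=(x_{11},x_{22},x_{33})$, and $G=\Spin_8$ acts on $x_1,x_2,x_3$ through its three representations of dimension $8$. Thus $X$ is the product of the quadrics $\mathrm N(x_1)=1$ and $\mathrm N(x_2)=1$, and $X=x_0G\simeq H\bs G$. The torus $T'$ multiplies $x_{ii}$ by a root $y_i$ of $G'$, and $x_i$ by a character $z_i$. The $z_i$ form a basis of the character group of $T'$, and
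\begin{equation}\label{eq:yz}
y_i=z_jz_l/z_i,\qquad\lambda|_{T'}=y_1y_2y_3=z_1z_2z_3 .
\end{equation}
By $T'$-equivariance, $\pr|_\Omega$ is a submersion over the invertible elements. We give $\Omega_v$ the measure of a rational gauge form invariant under $\ker\lambda$, and $X_v$ the fiber measure with respect to $\pr$. The product of the latter is the Tamagawa measure on $H\bs G$.

Let $\alpha_0$ be the central simple root of $G$, let $\alpha_1,\alpha_2,\alpha_3$ be the other simple roots, and let $\varpi_1,\varpi_2,\varpi_3$ be their fundamental weights. The homomorphism $\xi$ maps the three factors of the dual group of $G'$ to the subgroups attached to $\alpha_0+\alpha_j+\alpha_l=\varpi_j+\varpi_l-\varpi_i$, and it maps $\SL_2(\C)$ to the subgroup attached to $\alpha_0$.

Call a prime $p$ \emph{good} if it is unramified in $E$, the $e_i$ form an integral basis at $p$, the groups above are reductive over $\Z_p$ with $X=H\bs G$ over $\Z_p$, and the gauge forms are units. Almost all primes are good. For good $p$, Lang's theorem and the orders of $G(\mathbb F_p)$ and $H(\mathbb F_p)$ give
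\begin{equation}\label{eq:volX}
X(\Z_p)=x_0G(\Z_p),\qquad\vol X(\Z_p)=\zeta_p(4)/\zeta_{E,p}(4).
\end{equation}

\begin{lem}\label{lem:orbit}
\textup{(i)} For $R=\Q$, $\Q_v$ or $\A$, we have $X(R)=x_0G(R)$.

\textup{(ii)} Let $a\in E^\times$ be totally positive. There is $\gamma\in M(\Q)\cap G(\R)G'(\R)$ which normalizes $G$ and $G'$ and acts on $G'$ as conjugation by $\diag(a,1)$.
\end{lem}

\begin{proof}
The manifold $X(\R)=S^7\times S^7$ is connected, so it is one orbit. Now (i) follows from $H^1(\Q_p,H)=1$, the Hasse principle for $H$, and (\ref{eq:volX}).

The elements $\gamma\in M$ with $\gamma\iota(b)=\iota(ab)$ for all $b$ form a $G$-torsor over $\Q$. It has the real point $\diag(\sqrt a,1/\sqrt a)\in G'(\R)$. Since $G$ is simply connected, it has a rational point, and this proves (ii).
\end{proof}

We take the maximal compact subgroup of $\mathcal G(\R)$ that preserves $\{\pm\sqrt{-1}\,\iota(1)\}\subset J\otimes\C$. It contains $G(\R)$ and a maximal compact subgroup of $G'(\R)$. We use the following standard facts.

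\begin{itemize}
\item[(M1)] $\Pi_v$ is the space of $K$-finite vectors of a unitary representation of $\mathcal G_v$ on $L^2(\Omega_v)$. An element $b\in N_v$ acts as multiplication by $\psi((b,x))$, and $(m\varphi)(x)=|\lambda(m)|^2\varphi(xm)$ for $m\in M_v$ \cite{RV,MS,GG}.
\item[(M2)] $\Pi_p$ contains $C_c^\infty(\Omega_p)$, and its elements are locally constant with bounded support in $J_p$. It is spherical with Satake parameter $p^{\rho-\varpi}$, where $\varpi$ is the fundamental weight of the branch node of $E_7$. Its spherical vector $\varphi_p^0$ is supported in $J(\Z_p)$ and equals $1+p^3+\dots+p^{3n}$ on the elements of content $p^n$ \cite{GS1,KoS,SW1}.
\item[(M3)] $\Pi_\infty=\Pi^+\oplus\Pi^-$, and $-1\in M(\R)$ exchanges the summands. The space $\Pi^+$ consists of the polynomial multiples of $\varphi_\infty^0(x)=e^{-2\pi(\iota(1),x)}$ on the positive semidefinite half of $\Omega(\R)$. It is the lowest weight module of scalar weight $4$. As a module over $S(\mathfrak p^+)$ it is the coordinate ring $\C[\overline\Omega]$. Its $H(\R)$-fixed subspace is generated by $\varphi_\infty^0$ under $\mathfrak{sp}_6$ \cite{RV,GrS}.
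\item[(M4)] For $\varphi\in\Pi$ we have
\[
\theta_\varphi(g)=c_\varphi(g)+\sum_{x\in\Omega(\Q)}(g\varphi)(x),\qquad c_\varphi(nmg)=|\lambda(m)|^2c_\varphi(g)\quad(n\in N(\A),\ m\in M(\A)).
\]
This is the adelic form of the Fourier expansion in \cite{Kim}; see also \cite{GrS,KoS}.
\end{itemize}

Since $\Omega(\mathbb F_p)$ has $(p^9-1)(p^8+p^4+1)$ points and the measure on $\Omega_p$ is homogeneous of degree $12$, for good $p$ we have
\begin{equation}\label{eq:phinorm}
(\varphi_p^0,\varphi_p^0)=\frac{\zeta_p(4)}{\zeta_p(9)\zeta_p(12)}\sum_{n\geq0}(1+p^3+\dots+p^{3n})^2p^{-12n}=\frac{\zeta_p(4)\zeta_p(6)\zeta_p(9)}{\zeta_p(18)} .
\end{equation}
So the inner product $(\varphi,\varphi')=\prod_v(\varphi_v,\varphi_v')$ on $\Pi$ is defined.

\section{Statement of the main theorem}\label{sec:main}

Let $\pi=\otimes_v\pi_v$ be an irreducible cuspidal representation of $G'(\A)$. For nonzero $\varphi_v\in\Pi_v$ and $f_v\in\pi_v$, put
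\[
\Phi_v(h)=\frac{(h\varphi_v,\varphi_v)}{(\varphi_v,\varphi_v)},\qquad
\Psi_v(h)=\frac{(hf_v,f_v)}{(f_v,f_v)},\qquad
I_v=\int_{G'_v}\Phi_v(h)\overline{\Psi_v(h)}\,dh .
\]
For admissible $k$, let $d(D_k)$ be the formal degree of $D_k$, and let $V_k$ be the irreducible representation of $G(\R)$ of highest weight $\sum_in_i\varpi_i$. We show in Lemma \ref{lem:real} that $D_k\otimes V_k$ occurs in $\Pi_\infty$.

\begin{thm}\label{thm:main}
If $\pi_\infty$ is not isomorphic to $D_k$ for any admissible $k$, then $\Theta(\pi)=0$. Suppose that $\pi_\infty\simeq D_k$ with $k$ admissible. Let $\varphi$ and $f$ be nonzero pure tensors, and put $F=\Theta(\varphi,f)$.
\begin{enumerate}
\item Each integral $I_v$ converges absolutely. If $\varphi_\infty\in f_\infty\otimes V_k$, then $I_\infty=d(D_k)^{-1}$.
\item Suppose that $p$ is good, $\varphi_p=\varphi_p^0$, and $f_p$ is fixed by $G'(\Z_p)$. Then
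\[
I_p=\frac{\zeta_p(18)\,L(3/2,\pi_p)}{\zeta_{E,p}(2)\zeta_{E,p}(4)\zeta_p(6)^2\zeta_p(9)} .
\]
The spherical Hecke algebra of $G_p$ acts on $F$ through the parameter $\xi(c_p,\diag(p^{1/2},p^{-1/2}))$, where $c_p$ is the Satake parameter of $\pi_p$.
\item We have $(F,F)=(\varphi,\varphi)(f,f)\prod_vI_v$.
\item We have $\Theta(\pi)\neq0$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:intro} is contained in this statement. For Corollary \ref{cor:exist}, restrict the holomorphic forms in $\tau$ to $G'(\A)$. The restrictions are not all zero, since the Whittaker coefficient at the identity is preserved. Apply the theorem to a constituent of the representation that they generate.

Every $\pi$ occurs in the restriction of a unitary cuspidal representation of $\GL_2(\A_E)$ \cite{HS}. This has two consequences. First, the Euler product $L^S(s,\pi)$ converges absolutely for $\mathrm{Re}(s)>4/3$, by the bound $1/9$ of \cite{KSh}. Second, the asymptotics of generic unitary representations of $\GL_2$ give $\eta>0$ such that
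\begin{equation}\label{eq:bounds}
|(hf_v,f_v')|\ll\delta(h)^\eta,\qquad|W(h)|\ll\prod_{w\mid v}\min(t_w^\eta,t_w^{-1}).
\end{equation}
Here $W$ is any Whittaker function of $\pi_v$, and $t_w=|\det h|_w\|(0,1)h\|_w^{-2}$.

\section{Local computations}\label{sec:local}

\subsection{Real case}

\begin{lem}\label{lem:real}
Under $G'(\R)\times G(\R)$ we have $\Pi_\infty=\bigoplus_kD_k\otimes V_k$, where $k$ runs over the admissible weights.
\end{lem}

\begin{proof}
It suffices to decompose $\Pi^+$. Being a unitary lowest weight module, it is a direct sum of lowest weight modules for $\SL_2(\R)^3$. By (M3), in split coordinates the space of lowest weight vectors is isomorphic to $\C[\overline\Omega]/(x_{11},x_{22},x_{33})$. By (\ref{eq:rank1}), this ring is generated by the three representations of dimension $8$, with the relations $\mathrm N(x_i)=0$ and $x_jx_l=0$.

These relations span the complements of the Cartan components in degree two. By Kostant's theorem on the quadratic equations of highest weight vectors, the part of multidegree $(n_1,n_2,n_3)$ is therefore irreducible of highest weight $\sum_in_i\varpi_i$. Its weight for the $i$-th factor $\mathrm{SO}_2$ is $4+n_j+n_l=k_i$.
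\end{proof}

The proof also describes the fiber $\Omega_0=\Omega\cap\pr^{-1}(0)$. Over $\bar\Q$, it consists of the nonzero triples $(x_1,x_2,x_3)$ fixed by a common maximal unipotent subgroup of $G$.

The first assertion of Theorem \ref{thm:main} follows from the lemma. If $\varphi_\infty\in f_\infty\otimes V_k$, then $\Phi_\infty=\Psi_\infty$ on $G'(\R)$, and so $I_\infty=d(D_k)^{-1}$. The real integral for Miyawaki lifts is evaluated by the same argument in \cite{Ito}.

\subsection{$p$-adic case}

\begin{lem}\label{lem:decay}
For every place $v$, all $\varphi,\varphi'\in\Pi_v$ and $\ep>0$, we have $|(h\varphi,\varphi')|\ll\delta(h)^{1-\ep}$ on $G'_v$.
\end{lem}

\begin{proof}
For $v=\infty$ this follows from Lemma \ref{lem:real}, because all $k_i\geq4$.

Let $v=p$. By the Cartan decomposition we may take $h=\mu(p)$ for a cocharacter $\mu$ of $T'$, with $m_i=\langle y_i,\mu\rangle$ satisfying $m_1\geq m_2\geq m_3\geq0$. Then $\delta(h)=p^{-m_1-m_2-m_3}$. In $\mathcal G$, the cocharacter $\mu$ is conjugate to $\mu^+=\frac12\sum_im_i\beta_i^\vee$, where
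\[
\beta_1=2234321,\qquad\beta_2=0112221,\qquad\beta_3=0000001
\]
in Bourbaki's numbering. It is dominant, since $\beta_1$, $\beta_1+\beta_2$ and $\beta_1+\beta_2+\beta_3$ are dominant. The branch node is the fourth one, so
\[
\langle\varpi,\mu^+\rangle=2m_1+m_2\geq m_1+m_2+m_3 .
\]
The spherical function with dominant parameter $\rho-\varpi$ is bounded at $\mu^+(p)$ by $p^{-\langle\varpi,\mu^+\rangle}$ times a polynomial in the $m_i$. Since $\Pi_p$ is spanned by translates of $\varphi_p^0$, the same bound holds, up to a constant, for every matrix coefficient.
\end{proof}

With (\ref{eq:bounds}), this shows that $I_v$ converges absolutely, so Theorem \ref{thm:main}(1) is proved.

Let $p$ be good, and let $\mathcal H$ and $\mathcal H'$ be the spherical Hecke algebras of $G_p$ and $G'_p$. Let $r:\mathcal H\to\mathcal H'$ be the homomorphism dual to $c\mapsto\xi(c,\diag(p^{1/2},p^{-1/2}))$. The next proof uses the Jacquet module method of \cite{MS,SW2}. For primes that split in $E$, compare \cite{Wa}.

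\begin{prop}\label{prop:hecke}
We have $z\varphi_p^0=r(z)\varphi_p^0$ for all $z\in\mathcal H$.
\end{prop}

\begin{proof}
Put $K=G(\Z_p)$, $T_0=T'(\Z_p)$ and $R=\C[T'_p/T_0]$. The ring $R$ is a domain, and $\mathcal H'$ is its subring of Weyl invariants. We let $R$ act on the $T_0$-invariants of the normalized Jacquet module $(\Pi_p)_{N'}$. The vectors of $\Pi_p$ fixed by $G'(\Z_p)$ inject $\mathcal H'$-linearly into this module. Let $u$ be the image of $\varphi_p^0$.

By (M1) and (M2), $(\Pi_p)_{N'}$ contains $C_c^\infty(\Omega_{0,p})$, and the quotient is a quotient of $(\Pi_p)_N$. Let $Y\subset\Omega_0$ be the open set where $x_1,x_2,x_3$ are all nonzero in split coordinates. Stratify $\Omega_{0,p}\setminus Y_p$ by the Galois stable set $\Sigma=\{i\mid x_i=0\}$. The element of $T'_p$ with $z_i=p$ for $i\in\Sigma$ and $z_i=1$ otherwise fixes the stratum pointwise, so it acts by a scalar on the functions on it. The element with all $z_i=p$ is central in $M$, so it satisfies a polynomial equation on the finite length module $(\Pi_p)_N$. Hence there is a nonzero $t\in R$ with
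\[
tu\in C_c^\infty(Y_p)^{K\times T_0}.
\]
After multiplying $t$ by its Weyl conjugates, we may assume that $t\in\mathcal H'$.

By the description of $\Omega_0$ above, $Y$ is a $T'$-torsor over $P_0\bs G$, where $P_0$ is the standard parabolic subgroup whose Levi factor has the simple root $\alpha_0$. The base point of $P_0\bs G$ lifts to $Y_p$, because $T'\simeq\mathrm{Res}_{E/\Q}\mathbb G_m$. The group $P_0$ acts on its fiber through a homomorphism $\varrho:P_0\to T'$ with $z_i\circ\varrho=\varpi_i^{-1}$. By the Iwasawa decomposition, $C_c^\infty(Y_p)^{K\times T_0}$ is free of rank one over $R$.

Specialize this module at an unramified character $\chi$ of $T'_p$. The modulus character of $T'N'$ is $|\lambda|$. So by (M1) we obtain the $K$-fixed functions on $Y_p$ that are homogeneous under $T'_p$ with character $\chi|\lambda|^{-3/2}$. The modulus character of $P_0$ corresponds to $3(\varpi_1+\varpi_2+\varpi_3)$, so it equals $|\lambda\circ\varrho|^{-3}$. These functions therefore form the spherical line of the normalized induced representation $\mathrm{Ind}_{P_0}^{G}(\chi\circ\varrho)$.

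By (\ref{eq:yz}), $y_i\circ\varrho$ is the inverse of the root $\varpi_j+\varpi_l-\varpi_i$. Since $\chi$ and $\chi^{-1}$ are Weyl conjugate, $z$ acts on this line by the value of $r(z)$ at $\chi$. This holds for all $\chi$, so $(z-r(z))tu=0$.

It follows that $\varphi=z\varphi_p^0-r(z)\varphi_p^0$ satisfies $t\varphi=0$. By Lemma \ref{lem:decay}, the bi-$G'(\Z_p)$-invariant function $h\mapsto(h\varphi,\varphi)$ is square-integrable. The Satake transform of $t$ is nonzero almost everywhere for the spherical Plancherel measure. So this function vanishes, and $\varphi=0$.
\end{proof}

The representations $\pi_p$ and $\bar\pi_p$ have the same Satake parameter, because $-1$ lies in the Weyl group of $G'$. The second half of Theorem \ref{thm:main}(2) follows.

\subsection{An identity for Whittaker functions}

Let $v$ be any place.

\begin{lem}\label{lem:fourier}
If $\varphi,\varphi'$ are $G'_v$-translates of vectors in $\Pi_v$, then
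\[
\int_{N'_v}(n\varphi,\varphi')\overline{\psi_1(n)}\,dn=\int_{X_v}\varphi(x)\overline{\varphi'(x)}\,dx .
\]
\end{lem}

\begin{proof}
By (M1), $b\mapsto(n(b)\varphi,\varphi')$ is the Fourier transform of the push-forward of $\varphi\overline{\varphi'}\,dx$ under $\pr$. It is integrable by Lemma \ref{lem:decay}. Over a neighborhood of $1\in E_v$, the map $\pr$ is a submersion, and it is proper on the support of $\varphi'$. For $v=p$ properness follows from (M2). For $v=\infty$ it holds because $\Tr\pr(x)=(\iota(1),x)$ and $\iota(1)$ is positive definite. The push-forward thus has a continuous density near $1$, and Fourier inversion applies.
\end{proof}

For $\varphi,\varphi'\in\Pi_v$, define $A_v=A_v(\varphi,\varphi')$ by
\[
(A_vf,f')=\int_{G'_v}(\varphi',h\varphi)(hf,f')\,dh\qquad(f,f'\in\pi_v).
\]
Let $e$ be the idempotent of a finite set of types of a maximal compact subgroup of $G'_v$, chosen so that $e\varphi'=\varphi'$. Then $A_vf=\int(\varphi',h\varphi)\,ehf\,dh$. This integral converges absolutely in the finite dimensional space $e\pi_v$, so $A_v$ is an operator on $\pi_v$. The number $I_v$ is real, as one sees from $h\mapsto h^{-1}$. Hence for $\varphi'=\varphi$ we have
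\begin{equation}\label{eq:AI}
(A_vf,f)=(\varphi,\varphi)(f,f)\,I_v .
\end{equation}

\begin{prop}\label{prop:local}
Suppose that $\pi_v$ is $\psi_1$-generic, and let $W$ be in its Whittaker model. For $x\in X_v$ the integral
\[
\ell_{\varphi,W}(x)=\int_{N'_v\bs G'_v}(h\varphi)(x)\overline{W(h)}\,dh
\]
converges absolutely, and for $h'\in G'_v$ we have
\begin{equation}\label{eq:local}
(A_vW)(h')=\int_{X_v}(h'\varphi')(x)\overline{\ell_{\varphi,W}(x)}\,dx .
\end{equation}
\end{prop}

\begin{proof}
For small $\ep>0$, the function $\delta^{1-\ep}|W|$ is integrable on $G'_v$. Indeed, by (\ref{eq:bounds}) and the Iwasawa decomposition, it suffices to consider for each $w\mid v$ the integral
\[
\iint\Bigl(\frac{|y|}{\max(1,|y|,|b|)^2}\Bigr)^{1-\ep}\min(|y|^\eta,|y|^{-1})\,|y|^{-1}\,db\,d^\times y ,
\]
which is finite for $\ep<\min(\eta,1/2)$.

The restrictions to $X_v$ of the vectors in $\Pi_v$ are the functions in $C_c^\infty(X_p)$ if $v=p$, and the polynomial functions if $v=\infty$. Since $G$ commutes with $G'$, all the functions $(h\varphi)|_{X_v}$ are fixed by one open subgroup of $G_p$, or lie in one finite dimensional $G(\R)$-stable space. Hence, given $x$, there is $\varphi''\in\Pi_v$ such that $(h\varphi)(x)=\int_{X_v}h\varphi\cdot\overline{\varphi''}$ for all $h$. By Lemma \ref{lem:fourier},
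\[
|(h\varphi)(x)|\leq\int_{N'_v}|(nh\varphi,\varphi'')|\,dn .
\]
With Lemma \ref{lem:decay}, this proves the absolute convergence. As $\varphi$ is finite under compact subgroups of $G_v$, the bound is locally uniform in $x$.

By the definition of $A_v$ and Lemma \ref{lem:fourier},
\[
(A_vW)(h')=\int_{G'_v}(h'\varphi',h\varphi)W(h)\,dh
=\int_{N'_v\bs G'_v}W(h)\int_{X_v}(h'\varphi')(x)\overline{(h\varphi)(x)}\,dx\,dh .
\]
The function $h'\varphi'$ has compact support on $X_v$, so we may interchange the integrals.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A Siegel--Weil formula}

Let $\mathcal I(s)=\otimes_v\mathcal I_v(s)$ be the representation of $\PGSp_6(\A)$ obtained by unnormalized induction of $|\lambda|^{s+1}$ from the Siegel parabolic subgroup. For $\sigma\in\mathcal I(1)$, let $\sigma_s$ be the standard section through $\sigma$, and let $\mathcal E(g,\sigma_s)$ be its Eisenstein series. We need two results of Kudla and Rallis.

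\begin{itemize}
\item $\mathcal I_p(1)$ is generated by its spherical vector and has the trivial representation as a quotient. On $\Sp_6$, all its elements are Siegel--Weil sections for the quadratic space $\OO\otimes\Q_p$ \cite{KR2}.
\item If $\sigma$ is a Siegel--Weil section for the anisotropic quadratic space $\OO$, then $\mathcal E(g,\sigma_s)$ is holomorphic at $s=1$. Its value there is the mean of the corresponding theta series over $[\mathrm O(\OO)]$ \cite{KR1}.
\end{itemize}

For $1\leq j\leq3$, let $\mathcal M_j$ be the space of holomorphic automorphic forms of weight $4$ on $\Sp_{2j}(\A)$ that are spherical at a given prime $p$ and lie in the generalized Hecke eigenspace with Satake parameter $(p^3,\dots,p^{4-j})$.

\begin{lem}\label{lem:unique}
Let $D\in\mathcal M_j$. If $j\geq2$, the constant terms of the $\Sp_{2j}(\hat\Z)$-translates of $D$ along the parabolic subgroup with Levi factor $\GL_1\times\Sp_{2j-2}$ restrict to elements of $\mathcal M_{j-1}$. For any $j$, if the Siegel constant term of $D$ is zero, then $D=0$.
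\end{lem}

\begin{proof}
The constant terms in the first assertion are holomorphic of weight $4$, and $\GL_1$ acts on them through Hecke characters of absolute value $|t|^4$. The square root of the modulus character is $|t|^j$. So $\GL_1$ accounts for the entry $p^{4-j}$ of the parameter, which proves the first assertion.

Suppose that the Siegel constant term is zero. By induction on $j$, the form $D$ is then cuspidal. If $D\neq0$, its parameter belongs to a unitary representation. For $j\leq2$ this is impossible, since the entries of a unitary parameter have absolute value at most $p^j$. For $j=3$ the parameter is that of the trivial representation. Then $D$ is constant by strong approximation, which is again impossible.
\end{proof}

Embed $\SL_2$ in $\Sp_6$ by its action on the plane spanned by $(e_1,0)$ and $(0,e_1^*)$. Let $w$ be its Weyl element and $B_1$ its Borel subgroup, with unipotent elements $n_1(t)$. By (M4), the restriction $\sigma_\varphi$ of $c_\varphi$ to $\PGSp_6(\A)$ lies in $\mathcal I(1)$.

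\begin{prop}\label{prop:SW}
For $\varphi\in\Pi$, the series $\mathcal E(g,\sigma_{\varphi,s})$ is holomorphic at $s=1$, and for $g\in\PGSp_6(\A)$ we have
\begin{align}
\int_{[H]}\theta_\varphi(yg)\,dy&=\mathcal E(g,\sigma_{\varphi,s})|_{s=1},\label{eq:SW}\\
(g\varphi)(x_0)&=\int_\A\sigma_\varphi(wn_1(t)g)\psi(-t)\,dt.\label{eq:jac}
\end{align}
\end{prop}

\begin{proof}
Equation (\ref{eq:jac}) is a Fourier coefficient of the identity
\begin{equation}\label{eq:deg1}
\sigma_\varphi(g)+\sum_{t\in\Q^\times}(g\varphi)(tx_0)=\sum_{\gamma\in B_1(\Q)\bs\SL_2(\Q)}\sigma_\varphi(\gamma g),
\end{equation}
whose right side converges absolutely. We prove (\ref{eq:SW}) and (\ref{eq:deg1}).

All terms are equivariant for the maximal compact subgroup of $\PGSp_6(\A)$ and left invariant under the rational scalars in $M$. They are unchanged when $\varphi$ is translated by $H(\R)$. By (M3), we may therefore assume that $g\in\Sp_6(\A)$ and that $\varphi_\infty$ lies in the $\mathfrak{sp}_6$-module generated by $\varphi_\infty^0$. Then $\sigma_\varphi$ is a Siegel--Weil section for $\OO$. So the Eisenstein series is holomorphic at $s=1$, and its value depends equivariantly on $\varphi$. We may thus take $\varphi_\infty=\varphi_\infty^0$.

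Choose a large prime $p$ with $\varphi_p=\varphi_p^0$. The right side of (\ref{eq:SW}) lies in $\mathcal M_3$. Its Siegel constant term is $\sigma_\varphi$, because $\OO$ is anisotropic.

By \cite{SW2}, the spherical Hecke algebras of $\PGSp_6$ and $H$ act on $\varphi_p^0$ compatibly with $G_2(\C)\subset\Spin_7(\C)$. This embedding preserves the principal $\SL_2$, so the left side of (\ref{eq:SW}) also lies in $\mathcal M_3$. By (\ref{eq:rank1}), no element of $\Omega(\Q)$ has zero diagonal. So by (M4) the Siegel constant term of the left side is $\sigma_\varphi$ as well. Lemma \ref{lem:unique} gives (\ref{eq:SW}).

Again by (\ref{eq:rank1}), an element of $\Omega(\Q)$ with $x_{22}=x_{33}=0$ is a multiple of $x_0$. Hence the left side of (\ref{eq:deg1}) is the constant term of (\ref{eq:SW}) along the stabilizer of the isotropic plane spanned by $(0,e_2^*)$ and $(0,e_3^*)$. The Levi factor of this parabolic subgroup is $\GL_2\times\SL_2$. Both sides of (\ref{eq:deg1}) are invariant under the unipotent radical and transform by $|\det|^4$ under $\GL_2(\A)$. So it suffices to compare them on $\SL_2(\A)g_0$ for $g_0\in\Sp_6(\hat\Z)$. There both lie in $\mathcal M_1$ and have constant term $\sigma_\varphi$, since the real intertwining integral vanishes in weight $4$. They agree by Lemma \ref{lem:unique}.
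\end{proof}

\subsection{The $G_2$-period of a lift}

Put $N_0=\{n(b)\mid\Tr b=0\}$. The element $w$ carries the Lagrangian $0\oplus E$ to $\Q\oplus\ker\Tr$. The latter lies in the open $G'$-orbit, and its stabilizer is $\{\diag(t,1)\mid t\in\mathbb G_m\}N_0$. We recall the theory of the triple product integral \cite{Ga,PSR,Ik}, normalized as in \cite{Ic}. For large $\mathrm{Re}(s)$,
\begin{equation}\label{eq:garrett}
\int_{[G']}\mathcal E(h,\sigma_s)\overline{f(h)}\,dh=\int_{N_0(\A)\bs G'(\A)}\sigma_s(wh)\overline{W_f(h)}\,dh .
\end{equation}
Let $Z_v(s,\sigma,W)$ be the local version of the right side. For generic unitary $\pi_v$, it converges absolutely in an open half plane containing $s=1$. For $v=p$, it is nonzero at $s=1$ for suitable $\sigma$ and $W$. For good $p$ and spherical data with $\sigma(1)=W(1)=1$,
\begin{equation}\label{eq:unr}
Z_p(s,\sigma,W)=\frac{L(s+1/2,\pi_p)}{\zeta_{E,p}(2)\zeta_p(2s+2)\zeta_p(4s+2)} ,
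\end{equation}
where $\zeta_{E,p}(2)^{-1}$ is the volume of $G'(\Z_p)$. Finally, $\sigma(wn(b)h)=\sigma(wn_1(\Tr b)h)$, so
\begin{equation}\label{eq:ZJ}
Z_v(1,\sigma,W)=\int_{N'_v\bs G'_v}\overline{W(h)}\int_{\Q_v}\sigma(wn_1(t)h)\psi(-t)\,dt\,dh .
\end{equation}

From now on $\pi_\infty\simeq D_k$ with $k$ admissible.

\begin{lem}\label{lem:ell}
If $\pi_v$ is $\psi_1$-generic, then $\ell_{\varphi,W}(x_0)\neq0$ for some $\varphi$ and $W$. If $p$ is good and $W$ is spherical with $W(1)=1$, then $\ell_{\varphi_p^0,W}(x_0)$ equals
\[
l_p=\frac{L(3/2,\pi_p)}{\zeta_{E,p}(2)\zeta_p(6)} .
\]
\end{lem}

\begin{proof}
Let $v=\infty$, and take a nonzero pure tensor $\varphi\in D_k\otimes V_k$. The orbit $x_0G(\R)T'(\R)$ is dense in $\Omega(\R)$. So after translating $\varphi$ by $G(\R)$, the function $W(h)=(h\varphi)(x_0)$ is a nonzero element of the Whittaker model of $D_k$. Then $\ell_{\varphi,W}(x_0)=\int|W|^2>0$.

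Let $v=p$. Given $\varphi_p$, put $\varphi=\varphi_p\otimes\bigotimes_{u\neq p}\varphi_u^0$. Let $\A^p$ be the ring of adeles away from $p$, and let $w^p$ be the component of $w$ there. For $g\in\PGSp_6(\Q_p)$ define
\[
\sigma'(g)=\varphi_\infty^0(x_0)^{-1}\int_{\A^p}\sigma_\varphi(w^pn_1(t)g)\psi(-t)\,dt .
\]
Then $\varphi_p\mapsto\sigma'$ is an equivariant map $\Pi_p\to\mathcal I_p(1)$, and (\ref{eq:jac}) gives
\[
(g\varphi_p)(x_0)=\int_{\Q_p}\sigma'(wn_1(t)g)\psi(-t)\,dt .
\]
By (\ref{eq:ZJ}), we have $\ell_{\varphi_p,W}(x_0)=Z_p(1,\sigma',W)$.

For the spherical section with value $1$ at the identity and for $g=1$, the last integral equals $\zeta_p(4)^{-1}$. Since $\varphi_p^0(x_0)=1$, the vector $\varphi_p^0$ is mapped to $\zeta_p(4)$ times this section. Hence the map is surjective, which gives the nonvanishing, and (\ref{eq:unr}) gives the value $l_p$.
\end{proof}

Take $p$ as in Theorem \ref{thm:main}(2), and $\varphi'_p=\varphi_p^0$. The restriction of $\varphi_p^0$ to $X_p$ is the characteristic function of $X(\Z_p)$, and $l_p$ is real. By (\ref{eq:local}) and (\ref{eq:volX}), $A_p$ acts on the spherical vector by the scalar
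\begin{equation}\label{eq:ap}
a_p=l_p\,\zeta_p(4)/\zeta_{E,p}(4).
\end{equation}
Dividing by (\ref{eq:phinorm}), we obtain the value of $I_p$. Thus Theorem \ref{thm:main}(2) is proved.

For a function $F$ on $[G]$, put $\mathcal P(F)=\int_{[H]}F(y)\,dy$.

\begin{prop}\label{prop:period}
If $W_f=0$, then $\mathcal P(\Theta(\varphi,f))=0$. Suppose that $\varphi=\otimes_v\varphi_v$ and $W_f=\prod_vW_v$, with $W_p$ spherical and $W_p(1)=1$ for almost all $p$. Then
\[
\mathcal P(\Theta(\varphi,f))=\prod_v\ell_{\varphi_v,W_v}(x_0),
\]
and the product converges absolutely.
\end{prop}

\begin{proof}
Since $[H]$ is compact and $f$ is rapidly decreasing, we may interchange the integrals over $[H]$ and $[G']$. By (\ref{eq:SW}), the period is the value at $s=1$ of the left side of (\ref{eq:garrett}) for $\sigma=\sigma_\varphi$. This proves the first assertion.

For the second, take a large finite set $S$, and write $\sigma_\varphi$ as the product of a section $\sigma_S$ and the normalized spherical sections outside $S$. The Euler product of (\ref{eq:unr}) converges absolutely near $s=1$. So the period equals
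\[
\zeta^S(4)^{-1}\prod_{p\notin S}l_p\cdot Z_S(1,\sigma_S,W_S).
\]
By (\ref{eq:jac}), for $h\in\prod_{v\in S}G'_v$ the inner integral in (\ref{eq:ZJ}) for $\sigma_S$ equals $\zeta^S(4)(h\varphi)(x_0)$. Hence $Z_S(1,\sigma_S,W_S)=\zeta^S(4)\prod_{v\in S}\ell_{\varphi_v,W_v}(x_0)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\varphi,\varphi'\in\Pi$ and $f\in\pi$ be pure tensors, and put $F=\Theta(\varphi,f)$. The product of the scalars (\ref{eq:ap}) converges, so $Af=\otimes_vA_v(\varphi_v,\varphi_v')f_v$ is an element of $\pi$. Put
\[
T(h)=\int_{[G]}\theta_{\varphi'}(gh)\overline{F(g)}\,dg,\qquad U=T-Af .
\]
By Lemma \ref{lem:real}, $U$ is an automorphic form, and at the real place it generates a finite sum of representations $D_{k'}$ with $k'$ admissible. For $\varphi'=\varphi$ we have $(T,f)=(F,F)$. In view of (\ref{eq:AI}), it suffices to prove that $(U,f)=0$.

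First we show that $W_U=0$. By (M4) and Lemma \ref{lem:orbit}(i),
\[
W_T(h)=\int_{[G]}\sum_{x\in X(\Q)}(h\varphi')(xg)\overline{F(g)}\,dg
=\int_{H(\A)\bs G(\A)}(h\varphi')(x_0g)\,\overline{\mathcal P(\Theta(g\varphi,f))}\,dg .
\]
If the $\psi_1$-Whittaker functional vanishes on $\pi$, then $W_T=0=W_{Af}$ by Proposition \ref{prop:period}. Otherwise $W_f=\prod_vW_v$, and Propositions \ref{prop:period} and \ref{prop:local} give
\[
W_T(h)=\prod_v\int_{X_v}(h_v\varphi_v')(x)\overline{\ell_{\varphi_v,W_v}(x)}\,dx=\prod_v(A_vW_v)(h_v)=W_{Af}(h).
\]

Next we show that the $\psi_a$-Whittaker function of $U$ vanishes for every $a\in E^\times$. The representations $D_{k'}$ are $\psi_a$-generic only if $a$ or $-a$ is totally positive. Since $\diag(-1,1)\in G'(\Q)$, we may assume that $a$ is totally positive. Take $\gamma$ as in Lemma \ref{lem:orbit}(ii), and write $f^\gamma(h)=f(\gamma^{-1}h\gamma)$. Conjugation by $\gamma$ preserves Tamagawa measures, and $\theta_\varphi(gh)=\theta_{\gamma\varphi}(\gamma gh\gamma^{-1})$. Therefore
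\begin{equation}\label{eq:twist}
\Theta(\gamma\varphi,f^\gamma)=\Theta(\varphi,f)^\gamma ,
\end{equation}
and the data $(\gamma\varphi,\gamma\varphi',f^\gamma)$ produce the function $U^\gamma$. These data become $K$-finite after translation by a single element of $G'(\R)$, because $\gamma\in G(\R)G'(\R)$. Such a translation only translates $U^\gamma$. So $W_{U^\gamma}=0$ by the first step, which is the required vanishing.

Finally, choose a good prime $p$ at which $U$ and $f$ are spherical. Let $U_1$ be the component of $U$ in the generalized $\mathcal H'$-eigenspace of $\pi_p$. Then $(U,f)=(U_1,f)$ and $U_1\in\mathcal H'U$. In particular, $U_1$ has no nondegenerate Fourier coefficients.

Suppose that $U_1$ has a nonzero constant term along the unipotent subgroup of a simple factor $E_0$ of $E$. Then so does an extreme weight vector in the module that it generates. The diagonal torus of $\SL_2(\A_{E_0})$ acts on this constant term through Hecke characters of absolute value $|t|^m$ with $m\geq4$. At a place above $p$ with residue cardinality $q$, the Satake parameter then has an eigenvalue of absolute value $q^{m-1}>q$ in the adjoint representation. This contradicts the unitarity of $\pi_p$. So $U_1$ is cuspidal, and its Fourier expansion shows that $U_1=0$.
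\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The representation $\pi$ has a nonzero $\psi_a$-Whittaker functional for some totally positive $a$. By (\ref{eq:twist}) we may assume that $a=1$. Since $L^S(3/2,\pi)$ is an absolutely convergent Euler product, Lemma \ref{lem:ell} and Proposition \ref{prop:period} give $\varphi$ and $f$ with $\mathcal P(\Theta(\varphi,f))\neq0$.
\end{proof}

\section{$G_2$-periods and the case of level one}\label{sec:level}

Suppose that $\pi_\infty\simeq D_k$ with $k$ admissible and that $W_f=\prod_vW_v\neq0$. Normalize the inner products on the local Whittaker models by
\begin{equation}\label{eq:Wnorm}
\int_{N'_v}(nW,W)\overline{\psi_1(n)}\,dn=|W(1)|^2 ,
\end{equation}
where the integral is a stable one for $v=p$. Define $\kappa(\pi)$ by
\[
(f,f)=\kappa(\pi)^{-1}\frac{L^S(1,\pi,\Ad)}{\zeta_E^S(2)}\prod_{v\in S}(W_v,W_v).
\]
This is the constant in the Whittaker period formula of Lapid and Mao \cite{LM}.

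Suppose that $\pi$ consists of restrictions of forms in a cuspidal representation $\tau$ of $\GL_2(\A_E)$, and that $\tau$ has no nontrivial self-twist trivial on $\A^\times$. Then $\kappa(\pi)=1/2$. Indeed, for $\GL_2$ with the probability measure the constant is $1$ \cite{LM}. Fourier inversion on $\A_E^\times/E^\times\A^\times\A_E^{\times2}$ shows that restriction preserves norms for the probability measures, and $G'$ has Tamagawa number $2$.

Combining Theorem \ref{thm:main}(3), Proposition \ref{prop:period} and (\ref{eq:ap}), we obtain a formula of the kind conjectured in \cite{SV}.

\begin{cor}\label{cor:period}
Let $F=\Theta(\varphi,f)\neq0$ and $A_v=A_v(\varphi_v,\varphi_v)$. For any large finite set $S$,
\[
\frac{|\mathcal P(F)|^2}{(F,F)}=\kappa(\pi)\frac{\zeta_E^S(4)}{\zeta^S(4)\zeta^S(6)}\,\frac{L^S(3/2,\pi)}{L^S(1,\pi,\Ad)}\prod_{v\in S}\frac{|\ell_{\varphi_v,W_v}(x_0)|^2}{(A_vW_v,W_v)} .
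\]
\end{cor}

Now let $E=\Q^3$, with $e_1,e_2,e_3$ a basis of $\Z^3$. Let $\mathbf f_i\in S_{k_i}(\SL_2(\Z))$ be Hecke eigenforms, with $k$ admissible, and let $f$ be the adelization of $\mathbf f_1\otimes\mathbf f_2\otimes\mathbf f_3$. Take $\varphi_p=\varphi_p^0$ for all $p$ and $\varphi_\infty=f_\infty\otimes u$, where $u$ spans the line of $H(\R)$-fixed vectors in $V_k$.

\begin{cor}
For $F=\Theta(\varphi,f)$, and with L-functions taken without gamma factors,
\begin{align*}
\frac{(F,F)}{(\varphi,\varphi)(f,f)}&=\frac{24^3\,\zeta(18)}{\zeta(4)^3\zeta(6)^2\zeta(9)}\cdot\frac{L(3/2,\mathbf f_1\times\mathbf f_2\times\mathbf f_3)}{\prod_i(k_i-1)},\\
\frac{|\mathcal P(F)|^2}{(F,F)}&=\frac{21}{40}\dim V_k\cdot\frac{L(3/2,\mathbf f_1\times\mathbf f_2\times\mathbf f_3)}{\prod_i(k_i-1)L(1,\mathbf f_i,\Ad)} .
\end{align*}
\end{cor}

\begin{proof}
With integral gauge forms every prime is good (see \cite{AG} for $X=H\bs G$ over $\Z$), so we may take $S=\{\infty\}$. For the Chevalley measure, the holomorphic discrete series of weight $m$ of $\SL_2(\R)$ has formal degree $(m-1)/4\pi^2$. The gauge form of $G'$ pulls back to twice that of its double cover $\SL_2^3$. Hence $d(D_k)=\prod_i(k_i-1)/4\pi^2$, and the first formula follows from Theorem \ref{thm:main}.

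For the second, identify $D_k$ with its Whittaker model, and write $W=W_\infty$ and $d=d(D_k)$. There is an $H(\R)$-invariant linear form $\omega$ on $V_k$ such that $(W'\otimes u')(x_0)=W'(1)\omega(u')$ for all $W'\in D_k$ and $u'\in V_k$. By Lemma \ref{lem:fourier} and (\ref{eq:Wnorm}),
\[
\int_{H(\R)\bs G(\R)}|\omega(gu')|^2\,dg=(u',u').
\]
Schur orthogonality now gives $|\omega(u)|^2/(u,u)=\dim V_k/\vol X(\R)$, and also $A_\infty W=d^{-1}(u,u)(W,W)W$. Comparing the latter with (\ref{eq:local}), we find $\ell_{\varphi_\infty,W}(x_0)=d^{-1}\omega(u)(W,W)$. So the real factor in Corollary \ref{cor:period} is
\[
\frac{\dim V_k}{d\cdot\vol X(\R)} .
\]
The maximal order of $\OO$ is the $E_8$ lattice, so each of the two quadrics in $X(\R)$ has volume $8\pi^4/3=240\zeta(4)$. As $\kappa(\pi)=1/2$, the constant in the second formula is $(4\pi^2)^3/(2\cdot240^2\zeta(6))=21/40$.
\end{proof}

\end{document}
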